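\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\fdepth}{fdepth}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\bight}{bight}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}

\begin{document}

\title{Stanley's conjecture holds for quadratic monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C15, 13F55, 05E40, 06A07}

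\begin{abstract}
Let $I\subset S=K[x_1,\ldots,x_n]$ be a monomial ideal generated in degree at most two, for instance the edge ideal of an arbitrary graph. We prove that $I$ satisfies Stanley's conjecture over every field, and that $\sdepth I>\sdepth S/I$. We also show that the big height of $I$ determines $n-\sdepth I$ up to a factor $2$ and $n-\sdepth S/I$ up to a factor $3/2$. Both factors are optimal. The decompositions come from an explicit recursion on interval partitions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let $M$ be a finitely generated $\ZZ^n$-graded $S$-module. A \emph{Stanley decomposition} writes $M$, as a graded vector space, as a finite direct sum $\bigoplus_i u_iK[Z_i]$. Here $u_i$ is homogeneous, $Z_i$ is a set of variables, and $u_iK[Z_i]$ is free over $K[Z_i]$. The \emph{Stanley depth} $\sdepth M$ is the largest $s$ for which there is such a decomposition with $|Z_i|\geq s$ for all $i$. Stanley's conjecture \cite{St} is the inequality $\sdepth M\geq\depth M$.

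Herzog, Vladoiu and Zheng \cite{HVZ} reduced the computation of $\sdepth I/J$, for monomial ideals $J\subset I$, to a problem about partitions of a finite poset into intervals. With their method Bir\'o, Howard, Keller, Trotter and Young \cite{BHKTY} found the Stanley depth of the maximal ideal. Later Duval, Goeckner, Klivans and Martin \cite{DGKM} disproved the conjecture by means of a Cohen--Macaulay Stanley--Reisner ring. It is therefore of interest to know which natural classes of modules do satisfy it.

Edge ideals of graphs are an obvious test case and have received much attention. The conjecture is known for complete graphs \cite{Ci} and complete multipartite graphs \cite{IQ}. It is also known when the edge ideal is a complete intersection or has linear quotients \cite{HVZ,SJ}. The surveys \cite{He,SF} describe further results. To our knowledge all earlier results impose conditions on the graph.

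In this paper we remove all conditions. We show in Theorem~\ref{main} that every monomial ideal $I$ generated in degree at most two satisfies
\[
\sdepth I\geq\depth I\qquad\text{and}\qquad \sdepth I\geq\sdepth S/I+1 .
\]
The second inequality answers a question of Rauf \cite{Ra} for these ideals. Its weak form $\sdepth I\geq\sdepth S/I$ was conjectured by Herzog \cite{He}; see \cite{KY} for ideals in few variables.

The same proof locates both Stanley depths. Let $h=\bight I$ be the largest height of an associated prime of $S/I$. Then
\[
\floor{h/2}\ \leq\ n-\sdepth I\ \leq\ h\ \leq\ n-\sdepth S/I\ \leq\ \floor{3h/2}.
\]
The second bound is attained up to $1$ for every $h$, and the other three are attained exactly.

The usual induction on graphs treats one vertex at a time and produces a prime filtration. No argument of this kind can prove the theorem, because the best prime filtration of an edge ideal may miss its depth by any amount (Example~\ref{filtration}). We instead treat all $\delta$ neighbors of a vertex of least degree at once, using the partition of \cite{BHKTY}. Each interval of this partition discards at most $\delta/2$ neighbors and selects some neighbor $v$. Dividing by $x_v$ turns at least $\delta$ quadrics into variables. At the end of the recursion we apply \cite{BHKTY} again, to the variables collected in this way, and recover half of them. This pays for the neighbors that were discarded.

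Section~1 contains the branching step for arbitrary families of sets, and Section~2 carries out the recursion. In Section~3 we deduce the main theorem. There we also prove a conjecture of Soleyman Jahan on regularity, and its partition form from \cite{HVZ}, for quotients by vertex cover ideals. Our method is confined to degree two. We prove nothing about Stanley's conjecture for ideals with generators of higher degree, and for the rings $S/I$ we obtain it only up to the factor $3/2$.

\section{Interval partitions and branching}

A \emph{family on $E$} is a set $\cF$ of subsets of a finite set $E$. The ground set $E$ is part of the data. For $B\subset T\subset E$ we write $[B,T]=\{X: B\subset X\subset T\}$, and we call $|E\setminus T|$ the \emph{codimension} of this interval. Let $\kappa(\cF)$ be the least integer $c$ such that $\cF$ is a disjoint union of intervals of codimension at most $c$. For the empty family we put $\kappa(\cF)=-\infty$.

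Let $J\subsetneq I$ be squarefree monomial ideals of $S$, and let $x_X=\prod_{i\in X}x_i$. The characteristic poset of $I/J$ with respect to $(1,\ldots,1)$ is the family
\[
P_{I/J}=\{X\subset[n]: x_X\in I\setminus J\}.
\]
In our notation, \cite[Corollary 2.5]{HVZ} reads
\begin{equation}\label{hvz}
n-\sdepth I/J=\kappa(P_{I/J}).
\end{equation}
For the maximal ideal this number is known.

\begin{Theorem}[\cite{BHKTY}]\label{max}
If $E\neq\emptyset$ and $\cF$ is the family of all nonempty subsets of $E$, then $\kappa(\cF)=\floor{|E|/2}$.
\end{Theorem}

Given a family $\cF$ on $E$ and disjoint subsets $A,B\subset E$, we define a family on $E\setminus(A\cup B)$ by
\[
\cF(B;A)=\{X\subset E\setminus(A\cup B): X\cup B\in\cF\}.
\]
It describes the members of $\cF$ that contain $B$ and avoid $A$. We write $\cF(v;A)$ when $B=\{v\}$.

\begin{Lemma}\label{restrict}
Let $\cF$, $A$ and $B$ be as above.
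\begin{enumerate}
\item[(a)] $\kappa(\cF(B;A))\leq\kappa(\cF)$.
\item[(b)] If no member of $\cF$ meets $A$, then $\kappa(\cF)=|A|+\kappa(\cF(\emptyset;A))$.
\item[(c)] If membership of $X$ in $\cF$ depends only on $X\setminus A$, then $\kappa(\cF)=\kappa(\cF(\emptyset;A))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take a partition of $\cF$. Its intervals $[C,D]$ with $B\subset D$ and $A\cap C=\emptyset$ give the intervals $[C\setminus B,\,D\setminus(A\cup B)]$, and these partition $\cF(B;A)$. The complement of $D\setminus(A\cup B)$ in $E\setminus(A\cup B)$ is contained in $E\setminus D$, so no codimension increases.

(b) The two families have the same members and the same partitions. Only the ground set changes.

(c) One inequality is (a). For the other, replace each interval $[C,D]$ in a partition of $\cF(\emptyset;A)$ by $[C,D\cup A]$.
\end{proof}

The next proposition is the inductive step of all our constructions.

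\begin{Proposition}\label{branch}
Let $\cF$ be a family on $E$, let $Z$ be a nonempty subset of $E$, and let $c$ be an integer. Suppose that
\begin{enumerate}
\item[(i)] $|Z|+\kappa(\cF(\emptyset;Z))\leq c$, and
\item[(ii)] $|A|+\kappa(\cF(v;A))\leq c$ for all $v\in Z$ and all $A\subset Z\setminus\{v\}$ with $2|A|\leq|Z|$.
\end{enumerate}
Then $\kappa(\cF)\leq c$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{max}, the nonempty subsets of $Z$ can be partitioned into intervals $[B,T]$ with $2|Z\setminus T|\leq|Z|$. We sort the members $X$ of $\cF$ according to $X\cap Z$. By (i), those with $X\cap Z=\emptyset$ can be partitioned into intervals of codimension at most $c$ in $E$.

Now fix one of the intervals $[B,T]$, put $A=Z\setminus T$, and choose $v\in B$. The members of $\cF$ with $X\cap Z\in[B,T]$ are the sets $X'\cup B$ with $X'\in\cF(B;A)$. The family $\cF(B;A)$ is obtained from $\cF(v;A)$ by requiring the elements of $B\setminus\{v\}$ to be present. Hence Lemma~\ref{restrict}(a) and (ii) give
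\[
\kappa(\cF(B;A))\leq\kappa(\cF(v;A))\leq c-|A|.
\]
Take a partition of $\cF(B;A)$ that realizes this bound, and replace each of its intervals $[C,D]$ by $[C\cup B,D\cup B]$. On passing to the ground set $E$, each codimension increases by $|A|$, so it is at most $c$.
\end{proof}

\section{Partitions for edge ideals}

Let $G$ be a finite simple graph with vertex set $V$. Isolated vertices are allowed. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For $A\subset V$, the graph $G-A$ is the subgraph induced on $V\setminus A$. The \emph{edge ideal} $I(G)\subset K[V]=K[x_v:v\in V]$ is generated by the monomials $x_vx_w$ for which $vw$ is an edge.

Let $\cI_G$ be the family on $V$ consisting of the independent sets of $G$. For a finite set $U$ disjoint from $V$, let $\cE_{G,U}$ be the family on $V\cup U$ consisting of the sets that meet $U$ or contain an edge of $G$. It is the characteristic poset of the ideal $(x_j:j\in U)+I(G)$. We put
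\[
f(G,U)=\kappa(\cE_{G,U}).
\]

We shall compare $f(G,U)$ with three invariants of $G$:
\begin{align*}
h(G)&=\text{the largest size of a minimal vertex cover of $G$},\\
\pi(G)&=\pd K[V]/I(G),\\
q(G)&=\kappa(\cI_G)=|V|-\sdepth K[V]/I(G).
\end{align*}
Only a few of their properties are needed. Fix a graph $\Gamma$. We call a function $p$ from the induced subgraphs of $\Gamma$ to the nonnegative integers \emph{admissible} if
\begin{equation}\label{adm}
p(G)\geq p(G-v)\qquad\text{and}\qquad p(G)\geq\deg_G v+p(G-N[v])
\end{equation}
for every induced subgraph $G$ and every vertex $v$ of $G$. In particular $p(G)\geq\deg_Gv$, so $p(G)=0$ only if $G$ has no edge. We call an admissible function $p$ \emph{strict} if $p(H)>d$ whenever $H$ is an induced subgraph of $\Gamma$ that is complete multipartite, regular of degree $d\geq1$, and not a complete graph.

Inequalities such as \eqref{adm} are familiar from the study of the projective dimension of edge ideals; see for example \cite{DS}.

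\begin{Lemma}\label{functions}
For every graph $\Gamma$ the functions $h$, $\pi$ and $q$ are admissible, and $\pi$ and $q$ are strict. If $\Gamma$ has no induced $4$-cycle, then $h$ is strict as well.
\end{Lemma}

\begin{proof}
The minimal vertex covers are the complements of the maximal independent sets. If $Y$ is a maximal independent set of $G-v$, then either $Y$ or $Y\cup\{v\}$ is one of $G$. If $Y$ is a maximal independent set of $G-N[v]$, then $Y\cup\{v\}$ is one of $G$. This proves \eqref{adm} for $h$.

For $\pi$, the first inequality follows from Hochster's formula \cite[Section 8.1]{HH}. For the second, invert $x_v$. This does not increase the projective dimension, and it turns $I(G)$ into the extension of $(x_w:w\in N(v))+I(G-N[v])$. The quotient by the latter ideal has projective dimension $\deg_Gv+\pi(G-N[v])$.

For $q$, we have $\cI_{G-v}=\cI_G(\emptyset;\{v\})$. The members of $\cI_G(v;\emptyset)$ are the independent sets of $G-N[v]$, and none of them meets $N(v)$. Both inequalities now follow from Lemma~\ref{restrict}(a) and (b).

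Let $H$ be as in the definition of strictness. Then $H$ has at least two parts, all of the same size $t\geq2$, and it has $d+t$ vertices. It contains an induced $4$-cycle, which proves the last assertion of the lemma. The independent sets of $H$ are the subsets of its parts. They form a disconnected simplicial complex, whose Stanley--Reisner ring has depth $1$. Hence $\pi(H)=d+t-1>d$.

Finally, take any partition of $\cI_H$ into intervals. The interval containing $\emptyset$ consists of subsets of one part. If $Y$ is another part, then the nonempty subsets of $Y$ form a union of intervals of the partition. By Theorem~\ref{max} we get
\begin{equation}\label{qlower}
q(H)\geq d+\floor{t/2}>d. \qedhere
\end{equation}
\end{proof}

We come to the main construction. The set $U$ is carried along even if one is interested only in $U=\emptyset$: it collects the variables produced by the recursion.

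\begin{Theorem}\label{ideal}
Let $p$ be an admissible function, let $G$ be an induced subgraph of $\Gamma$, and let $u=|U|$. Then:
\begin{enumerate}
\item[(a)] $f(G,U)\leq p(G)+\floor{u/2}$.
\item[(b)] If $p$ is strict and $G$ has an edge, then $f(G,U)\leq p(G)+\floor{(u-1)/2}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on the number of vertices of $G$, for all $U$ at once. If $G$ has no edge, then $\cE_{G,U}$ consists of the sets that meet $U$. By Theorem~\ref{max} and Lemma~\ref{restrict}(c),
\begin{equation}\label{noedge}
f(G,U)\leq\floor{u/2}\qquad\text{if $G$ has no edge.}
\end{equation}

Assume from now on that $G$ has an edge. Let $\delta$ be the least positive degree in $G$, and let $w$ be a vertex of degree $\delta$. We apply Proposition~\ref{branch} to $\cF=\cE_{G,U}$ and $Z=N(w)$.

We have $\cF(\emptyset;Z)=\cE_{G-Z,U}$, and $w$ is isolated in $G-Z$. Put $G_0=G-N[w]$. Then Lemma~\ref{restrict}(c) and \eqref{adm} give
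\begin{equation}\label{zero}
\kappa(\cF(\emptyset;Z))=f(G_0,U)\qquad\text{and}\qquad \delta+p(G_0)\leq p(G).
\end{equation}

Next let $v\in Z$ and $A\subset Z\setminus\{v\}$ with $2|A|\leq\delta$, and put $d=\deg_Gv$. Since $v$ is not isolated, the choice of $w$ gives $d\geq\delta$. A set containing $v$ belongs to $\cF$ if and only if it meets $U\cup N(v)$ or contains an edge of $G-N[v]$. Therefore $\cF(v;A)=\cE_{G_1,U_1}$, where
\[
G_1=G-(N[v]\cup A),\qquad U_1=U\cup(N(v)\setminus A).
\]
As $G_1$ is an induced subgraph of $G-N[v]$, we have
\begin{equation}\label{one}
p(G_1)\leq p(G)-d,\qquad |U_1|\leq u+d,\qquad 2|A|\leq\delta\leq d.
\end{equation}

(a) By induction and \eqref{zero},
\[
\delta+f(G_0,U)\leq\delta+p(G_0)+\floor{u/2}\leq p(G)+\floor{u/2}.
\]
By induction and \eqref{one},
\begin{align*}
|A|+f(G_1,U_1)&\leq|A|+p(G)-d+\floor{(u+d)/2}\\
&=p(G)+\floor{(u+2|A|-d)/2}\leq p(G)+\floor{u/2}.
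\end{align*}
So both hypotheses of Proposition~\ref{branch} hold, and (a) follows.

(b) Put $c=p(G)+\floor{(u-1)/2}$. Since $p(G)\geq\delta$, there are two cases.

Case 1: $p(G)>\delta$. We again check the hypotheses of Proposition~\ref{branch}. If $G_0$ has an edge, then (b) applies to $G_0$, and \eqref{zero} gives $\delta+f(G_0,U)\leq c$. If it has none, then \eqref{noedge} gives
\[
\delta+f(G_0,U)\leq p(G)-1+\floor{u/2}\leq c.
\]
If $G_1$ has an edge, then (b) applies to $G_1$, and \eqref{one} gives
\[
|A|+f(G_1,U_1)\leq p(G)+\floor{(u-1+2|A|-d)/2}\leq c.
\]
If it has none, we use \eqref{noedge} together with $2|A|\leq\delta\leq p(G)-1$ and $d\leq p(G)$. This gives
\[
|A|+f(G_1,U_1)\leq\floor{(u+2|A|+d)/2}\leq\floor{(u+2p(G)-1)/2}=c.
\]

Case 2: $p(G)=\delta$. Let $H$ be the subgraph induced on the non-isolated vertices of $G$, and let $W$ be its vertex set. For $x\in W$ we have
\[
\delta\leq\deg_Gx+p(G-N[x])\leq p(G)=\delta.
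\]
Hence $\deg_Gx=\delta$, and $G-N[x]$ has no edge. If $x,y\in W$ are distinct and non-adjacent, it follows that $N(y)\subset N(x)$, and so $N(y)=N(x)$. Thus non-adjacency is an equivalence relation on $W$. In other words, $H$ is complete multipartite and regular of degree $\delta$. Since $p(H)\leq\delta$ and $p$ is strict, $H$ is a complete graph, and $|W|=\delta+1$. By Lemma~\ref{restrict}(c) we have $f(G,U)=f(H,U)$.

Let $*$ be a new element. For $X\subset W\cup U$, put $\varphi(X)=(X\cap U)\cup\{*\}$ if $|X\cap W|\geq2$, and $\varphi(X)=X\cap U$ otherwise. Then $X\in\cE_{H,U}$ if and only if $\varphi(X)\neq\emptyset$. By Theorem~\ref{max}, the nonempty subsets of $U\cup\{*\}$ can be partitioned into intervals $[B,T]$ of codimension at most $m=\floor{(u+1)/2}$. The preimage $\varphi^{-1}[B,T]$ is the product of the interval $[B\cap U,T\cap U]$ with a family on $W$. There are three possibilities.

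If $*\in T\setminus B$, this family consists of all subsets of $W$. The preimage is then a single interval of codimension at most $m$.

If $*\in B$, it consists of the subsets with at least two elements. Each of them forms a one-element interval of codimension at most $\delta-1$ in $W$. So the preimage has a partition with codimensions at most $m+\delta-1$.

If $*\notin T$, it consists of the subsets with at most one element. Fix $y_0\in W$. The interval $[\emptyset,\{y_0\}]$ and the intervals $[\{y\},\{y\}]$ with $y\neq y_0$ partition this family, and they have codimension $\delta$ in $W$. Here $|U\setminus T|\leq m-1$, so we again obtain codimensions at most $m+\delta-1$.

As $\delta\geq1$, we conclude that $f(G,U)\leq m+\delta-1=c$.
\end{proof}

\begin{Example}
Let $G$ be the cycle with edges $12,23,34,45,15$, and let $U=\emptyset$. Take $w=1$, so that $Z=\{2,5\}$. We partition the nonempty subsets of $Z$ as $[2,25]\cup[5,5]$. The recursion gives the following intervals:
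\[
\begin{array}{ll}
X\cap Z=\emptyset: & [34,134],\\
X\cap Z=\{5\}: & [15,1345],\ [45,345],\\
2\in X: & [12,1234],\ [125,1235],\ [23,2345],\ [245,1245],\ [12345,12345].
\end{array}
\]
The last row is Case~2 for the ideal $(x_1,x_3,x_4x_5)$. These intervals partition the $21$ sets that contain an edge, and they show that $\sdepth I(G)\geq3=\depth I(G)$.
\end{Example}

For independent sets the neighbors of a selected vertex cannot be recovered, and the same recursion gives a weaker bound.

\begin{Theorem}\label{ring}
Every graph $G$ satisfies $q(G)\leq\floor{3h(G)/2}$.
\end{Theorem}

\begin{proof}
We use induction on the number of vertices. If $G$ has no edge, then $q(G)=0$. Otherwise we apply Proposition~\ref{branch} to $\cI_G$, with $w$, $Z$, $\delta$, $v$, $A$, $d$, $G_0$ and $G_1$ as in the previous proof. By Lemma~\ref{restrict}(c) and \eqref{adm},
\[
\delta+\kappa(\cI_G(\emptyset;Z))=\delta+q(G_0)\leq\delta+\tfrac32(h(G)-\delta)\leq\tfrac32h(G).
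\]
The members of $\cI_G(v;A)$ are the independent sets of $G_1$, and they avoid $N(v)\setminus A$. By Lemma~\ref{restrict}(b) and \eqref{one},
\[
|A|+\kappa(\cI_G(v;A))\leq|A|+d+q(G_1)\leq\tfrac32d+\tfrac32(h(G)-d)=\tfrac32h(G).
\]
The left-hand sides are integers, so the assertion follows.
\end{proof}

\section{Applications and examples}

We now return to Stanley depth.

\begin{Theorem}\label{main}
Let $I\subset S=K[x_1,\ldots,x_n]$ be a nonzero proper monomial ideal generated in degree at most two, and let $h=\bight I$. Then:
\begin{enumerate}
\item[(a)] $\sdepth I\geq\depth I$.
\item[(b)] $\sdepth I\geq\sdepth S/I+1$.
\item[(c)] $\floor{h/2}\leq n-\sdepth I\leq h\leq n-\sdepth S/I\leq\floor{3h/2}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Polarization preserves the degrees of the generators, the projective dimension \cite[Corollary 1.6.3]{HH} and the big height \cite{Fa}. By the theorem of Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM}, it raises $\sdepth I$ and $\sdepth S/I$ by exactly the number of new variables. We may therefore assume that $I$ is squarefree.

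Then $I=(x_j:j\in U)+I(G)$, where $U\subset[n]$ and $G$ is a graph on $V=[n]\setminus U$. Let $u=|U|$. By \eqref{hvz} and Lemma~\ref{restrict}(b),
\[
n-\sdepth I=f(G,U),\qquad n-\sdepth S/I=u+q(G).
\]
Moreover $n-\depth I=u+\pi(G)-1$ and $h=u+h(G)$.

Let $p$ be $\pi$ or $q$. By Lemma~\ref{functions} it is strict. If $G$ has an edge, Theorem~\ref{ideal}(b) gives
\[
f(G,U)\leq p(G)+\floor{(u-1)/2}\leq p(G)+u-1.
\]
If $G$ has no edge, then $u\geq1$, and \eqref{noedge} gives $f(G,U)\leq u-1\leq p(G)+u-1$. Taking $p=\pi$ proves (a), and taking $p=q$ proves (b).

The second inequality in (c) follows from Theorem~\ref{ideal}(a) applied to the function $h$, and the fourth from Theorem~\ref{ring}. For the other two, let $Y$ be a maximal independent set of $G$ of least size. Its complement in $[n]$ has $h$ elements. Each of them lies in $U$ or has a neighbor in $Y$, so $\cE_{G,U}(Y;\emptyset)$ consists of all nonempty subsets of $[n]\setminus Y$. The first inequality now follows from Lemma~\ref{restrict}(a) and Theorem~\ref{max}. In any partition of $P_{S/I}$, the interval containing $Y$ has $Y$ as its top element and hence has codimension $h$. This is the third inequality.
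\end{proof}

Since $h\leq\pd S/I$, part (c) shows in particular that
\[
n-\sdepth S/I\leq\tfrac32\,(n-\depth S/I).
\]
For edge ideals the bound on $\sdepth I$ has a familiar graph-theoretic form. Let $i(G)$ be the \emph{independent domination number} of $G$, that is, the least size of a maximal independent set.

\begin{Corollary}\label{domination}
Let $G$ be a graph with at least one edge. Then $\sdepth I(G)\geq i(G)$. If $G$ has no induced $4$-cycle, then $\sdepth I(G)\geq i(G)+1$.
\end{Corollary}

\begin{proof}
We have $i(G)=|V|-h(G)$. Apply Theorem~\ref{ideal} with $p=h$ and $U=\emptyset$, using Lemma~\ref{functions}.
\end{proof}

Soleyman Jahan \cite{SJ} conjectured that a multigraded module $M$ has a Stanley decomposition $\bigoplus_i u_iK[Z_i]$ with $\deg u_i\leq\reg M$ for all $i$. The corresponding statement about partitions is \cite[Conjecture 3.9]{HVZ}. By the Alexander duality used in \cite{SJ}, our theorem proves both statements for quotients by vertex cover ideals.

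\begin{Corollary}
Let $J\subset S$ be a nonzero proper squarefree monomial ideal whose minimal primes have height at most two. Then $P_{S/J}$ has a partition into intervals $[C_i,D_i]$ with $|C_i|\leq\reg S/J$ for all $i$. Consequently $S/J$ has a Stanley decomposition with generators of degree at most $\reg S/J$.
\end{Corollary}

\begin{proof}
The Alexander dual $I$ of $J$ is generated in degree at most two, and $\pd I=\reg S/J$ by Terai's theorem \cite[Proposition 8.1.10]{HH}. By Theorem~\ref{main}(a), $P_I$ has a partition into intervals of codimension at most $\pd I$. The members of $P_{S/J}$ are the complements of the members of $P_I$. Taking complements turns an interval of codimension $c$ into an interval whose least element has size $c$. The last assertion follows from \cite[Theorem 2.1]{HVZ}.
\end{proof}

The following examples show that the constants in Theorem~\ref{main}(c) are optimal, and that the hypothesis on the degrees is needed there.

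\begin{Examples}
(a) For $I=(x_1,\ldots,x_n)$ we have $h=n$, $n-\sdepth I=\floor{h/2}$ and $n-\sdepth S/I=h$.

(b) Let $I$ be the edge ideal of the complete bipartite graph $K_{a,a}$, with $a\geq2$. Then $h=a$, and \eqref{qlower} shows that $n-\sdepth S/I=\floor{3h/2}$.

(c) Let $I$ be the product of $r$ prime ideals generated by pairwise disjoint sets of $a$ variables each, so that $n=ra$ and $h=a$. We count as in \cite{Is}. The poset $P_I$ has $a^r$ members of size $r$, each of which is the least element of its interval in any partition. It has $ra^r(a-1)/2$ members of size $r+1$. If all top elements have size at least $s$, then $a^r(s-r)\leq ra^r(a-1)/2$. Hence
\[
n-\sdepth I\geq r(h-1)/2.
\]
For $r=2$ this gives $n-\sdepth I\geq h-1$. For $r=3$ and $a\geq4$ it gives $n-\sdepth I>h$, so the second bound in Theorem~\ref{main}(c) fails for cubic ideals.
\end{Examples}

Recall from \cite{HVZ} that $\fdepth I$ is the largest Stanley depth of a decomposition of $I$ induced by a prime filtration. It does not depend on $K$, and it is at most $\depth I$. In \cite{HVZ} the projective plane is used to show that $\fdepth I<\depth I$ can occur. The same idea shows that Theorem~\ref{main}(a) is out of reach of prime filtrations.

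\begin{Example}\label{filtration}
The barycentric subdivision of a triangulation of the real projective plane is the complex of independent sets of a graph. Let $G$ be the disjoint union of $t$ copies of this graph. Then $\depth I(G)=2t+1$ in characteristic $2$, and $\depth I(G)=3t+1$ in every other characteristic. Hence $\fdepth I(G)\leq2t+1$ over every field, whereas Theorem~\ref{main} gives $\sdepth I(G)\geq3t+1$.
\end{Example}

Regular complete multipartite graphs are the only obstacle to applying Theorem~\ref{ideal}(b) to the function $h$. We expect that this obstacle can be removed, which would strengthen both (a) and (b) of Theorem~\ref{main}.

\begin{Conjecture}
If $I\subset S$ is a nonzero proper monomial ideal generated in degree at most two, then $\sdepth I\geq n-\bight I+1$.
\end{Conjecture}

\end{document}
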